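\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{dfn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem*{remos}{Remarks}
\newtheorem*{prob}{Open Problems}
\numberwithin{equation}{section}

\newcommand{\Bz}{\mathbb{Z}}
\newcommand{\Br}{\mathbb{R}}
\newcommand{\Bc}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Integrability of geodesic flows on $T^2$]
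{Integrability of geodesic flows on $T^2$ in case of finitely many exceptional directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rational direction on a Riemannian 2-torus $(T^2,g)$ is called exceptional if the shortest closed geodesics in this direction do not foliate the torus. We show that on every arc of directions without exceptional ones the minimal geodesics fill smooth Liouville tori. These tori depend real analytically on the direction, even if $g$ is only smooth. If $g$ is real analytic and has finitely many exceptional directions, we continue the tori into the set of non-minimal geodesics. Under a nondegeneracy condition and a bound on focusing, this proves that the geodesic flow is integrable and has zero topological entropy. If there is only one pair of exceptional directions, the bound is not needed and $(T^2,g)$ is a torus of revolution.
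\end{abstract}

\maketitle

\section{Introduction}

This paper takes up the problems with which E.~Glasmachers and G.~Knieper conclude their work \cite{GK} on geodesic flows on a Riemannian two-torus $(T^2,g)$. They showed that zero topological entropy forces a foliation by minimal geodesics in every asymptotic direction. They asked whether such foliations conversely imply zero entropy, whether the foliation is unique in all but finitely many directions, and whether the flow is integrable in the sense of Liouville and Arnold.

Two obstacles lie between minimal foliations and integrability. The foliations come from variational arguments, so a priori they are only Lipschitz in space and continuous in the direction. Moreover, they carry no visible information about non-minimal geodesics. We remove the first obstacle for smooth metrics and, under additional hypotheses, the second for real analytic metrics.

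Call a primitive class $\gamma\in\Bz^2$, and also its direction, \emph{exceptional} if the shortest closed geodesics of class $\gamma$ do not cover $T^2$. In the setting of \cite{GK} these are the directions with more than one foliation. In general they are the corners of the stable norm (V.~Bangert~\cite{B94}, J.~N.~Mather~\cite{M90}). If there are no exceptional directions, the metric is flat by the theorem of E.~Hopf~\cite{Ho}.

The passage from continuous to smooth integrability has so far needed extra hypotheses. M.-C.~Arnaud and M.~Zavidovique~\cite{AZ} obtain action-angle coordinates for twist maps when the invariant foliation is Lipschitz. For convex billiards, a recent preprint \cite{OA} derives analyticity from a continuous foliation near the boundary. On the torus, L.~Corsi and V.~Kaloshin~\cite{CK} constructed non-Liouville metrics that are integrable on a cone. The rigidity theorems of J.~Henheik~\cite{He} and of J.~Henheik, V.~Kaloshin, Y.~Li and A.~Vig~\cite{HKLV} concern deformations of a given Liouville metric. The results below do not assume closeness to an integrable metric.

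For an open arc $A\subset S^1$ let $\cB_A\subset ST^2$ be the set of vectors tangent to minimal geodesics whose asymptotic direction $\delta$ lies in $A$.

\medskip
\noindent{\bf Theorem I.} {\it Let $g$ be a $C^\infty$ metric and let $A$ be an open arc without exceptional directions. Then $\cB_A$ is open and $\delta:\cB_A\to A$ is a $C^\infty$ first integral. On each fiber, $\delta$ is a real analytic diffeomorphism onto $A$. Its levels are smooth tori on which the geodesic flow is smoothly conjugate to a linear flow. The stable norm is real analytic on the cone over $A$. If $g$ is real analytic, so is $\delta$.}
\medskip

If only finitely many directions are exceptional, these tori leave out one closed region of $ST^2$ for each exceptional class. We call it the \emph{resonance zone} of the class. We use two conditions.
\begin{enumerate}
\item[(H)] Every closed geodesic without conjugate points in an exceptional class is hyperbolic.
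\item[(C)] Each exceptional class $\gamma$ contains a shortest closed geodesic $\sigma_\gamma$ with the following property. For every exceptional $\gamma'\ne\pm\gamma$, every geodesic segment in the zone of $\gamma'$ with conjugate endpoints meets $\sigma_\gamma$ at least twice.
\end{enumerate}

\noindent{\bf Theorem II.} {\it Let $g$ be real analytic with finitely many exceptional directions, and assume {\rm(H)} and {\rm(C)}. Then the geodesic flow has a $C^\infty$ first integral on $ST^2$ whose critical set consists of finitely many closed orbits and invariant tori. In particular, the flow is integrable in the sense of Liouville and Arnold, and $h_{top}(g)=0$.}

\medskip
\noindent{\bf Theorem III.} {\it Let $g$ be real analytic with exactly one pair $\pm\gamma$ of exceptional classes, and assume {\rm(H)}. Then $g$ has a nonzero Killing field, that is, $(T^2,g)$ is a torus of revolution.}

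\begin{remos}
\begin{enumerate}
\item[(a)] Suppose there are finitely many exceptional directions. Theorem~I then answers the integrability question of \cite{GK} on the set of minimal geodesics in all other directions, for every smooth metric. Theorem~II answers it on all of $ST^2$ under the stated hypotheses, and it also gives the converse asked for in \cite{GK}. We do not settle these questions unconditionally: finiteness is assumed, and the proof of Theorem~II needs (H) and (C).
\item[(b)] Condition (H) holds for Liouville metrics and tori of revolution given by Morse functions. Condition (C) is void for one pair of directions. For a given finite set of directions it holds on a $C^2$-neighborhood of every flat metric, since there the conjugate radius is large.
\item[(c)] By Theorem~III, a real analytic metric which satisfies (H) and has the stable norm of a non-flat torus of revolution is itself a torus of revolution. In \cite{HKLV} metrics with equal length data are compared within the Liouville class.
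\item[(d)] The proofs use complex solutions of the eikonal equation, whose variational description in the plane is due to R.~Magnanini and G.~Talenti~\cite{MT}. They can be viewed as holomorphic curves in the transport twistor space of J.~Bohr and G.~P.~Paternain~\cite{BP}, which descends from the work of C.~LeBrun and L.~J.~Mason~\cite{LM}. No result on twistor spaces is needed.
\end{enumerate}
\end{remos}

\section{The stable norm and properties of minimal geodesics}

We write $T^2=\Br^2/\Bz^2$ and $H_1(T^2,\Br)=\Br^2$, and we identify vectors and covectors by means of $g$. The geodesic flow is $\Phi^s$, its generator is $X$, and $K$ is the curvature. The stable norm is $\|\rho\|=\lim_{s\to\infty}d(0,s\rho)/s$. By H.~Federer~\cite{Fe},
\begin{equation}\label{dual}
\|\rho\|=\sup\{[\eta](\rho)\mid d\eta=0,\ |\eta|\le1\}.
\end{equation}
The following facts go back to H.~M.~Morse and G.~A.~Hedlund.

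\begin{theorem}[see \cite{B88}]\label{known}
\begin{enumerate}
\item The asymptotic direction $\delta$ exists and is continuous on the closed set of vectors tangent to minimal geodesics. Two minimal geodesics in $\Br^2$ cross at most once.
\item Minimal geodesics with the same irrational direction do not cross.
\item The shortest closed geodesics of a primitive class $\gamma$ are simple, pairwise disjoint and minimal, and have length $\|\gamma\|$. Every other minimal geodesic in this direction runs between two neighboring ones and is heteroclinic from one to the other.
\end{enumerate}
\end{theorem}

Let $A$ be an arc without exceptional directions. By Theorem~\ref{known} and approximation by rational directions, for each $r\in A$ exactly one minimal geodesic with direction $r$ passes through each point. Let $\eta_r$ be the corresponding unit field. It is Lipschitz because the leaves do not cross, and it is a closed $1$-form because they are geodesics. The vector $\eta_r(q)$ is continuous in $(q,r)$ and strictly monotone in $r$. Hence $\cB_A$ is open.

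For $\rho$ in direction $r$ we have $[\eta_r](\rho)=\|\rho\|$. For $r\ne r'$ the form $\eta_r-\eta_{r'}$ has no zeros and so is not exact. Thus $r\mapsto[\eta_r]$ parametrizes an arc of the dual unit circle. If $\gamma$ is not parallel to a direction in $A$, then $[\eta_r](\gamma)$ is strictly monotone in $r$, with values in $(-\|\gamma\|,\|\gamma\|)$.

If $r\in A$ is the direction of a primitive class $\gamma$, then $\eta_r$ is as smooth as $g$. Indeed, the leaf from $q$ to $q+\gamma$ is the unique minimizing segment, and its endpoints are not conjugate.

Now suppose that finitely many classes are exceptional and that $\gamma$ is one of them. As $r$ approaches the direction of $\gamma$ from either side, $\eta_r$ converges uniformly to Lipschitz fields $\eta^\pm$. The resonance zone $\cG_\gamma$ is the closed region between their graphs. The zones are invariant and pairwise disjoint, their complement is the union of the sets $\cB_A$, and $\cG_{-\gamma}=-\cG_\gamma$. Both fields $\eta^\pm$ are tangent to all shortest closed geodesics of class $\gamma$. Between two neighbors they consist of heteroclinic geodesics, which run in opposite senses for the two signs.

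A geodesic in $\cG_\gamma$ is uniformly transverse to each foliation by shortest closed geodesics. Using such foliations on both sides of $\gamma$, one sees that it has the asymptotic direction of $\gamma$. It crosses a shortest closed geodesic of a class $\gamma'\neq\pm\gamma$ always in the same sense.

\section{Complex solutions of the eikonal equation}

Fix an oriented orthonormal coframe $e^1,e^2$ on $T^2$. For $\phi\in\Bc$ put
$$\omega(\phi)=\cos\phi\,e^1+\sin\phi\,e^2,\qquad n(\phi)=\partial_\phi\omega(\phi).$$
Real values of $\phi$ describe $ST^2$.

\begin{dfn}
A \emph{complex solution} is a smooth closed form $\omega=\omega(\phi)=\beta+i\alpha$, where $\phi=\vartheta+i\psi:T^2\to\Bc/2\pi\Bz$ and $\psi>0$. Its \emph{rotation vector} $\rho\in\Br^2$ is defined by $[\eta](\rho)=\int\eta\wedge\alpha$ for all closed $\eta$.
\end{dfn}

Let $T$ be the unit field with angle $\vartheta$ and $N$ its rotation by $\pi/2$. Then
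$$\beta=\cosh\psi\,T,\qquad\alpha=\sinh\psi\,N,\qquad n=\cosh\psi\,N-i\sinh\psi\,T.$$
Define $\kappa$ by $\nabla T=\kappa\otimes N$. Then $\Div T=\kappa(N)$, $\Div N=-\kappa(T)$ and $d\kappa=-K\,dA$. The equation $d\omega=0$ reads
\begin{equation}\label{kappa}
\kappa(T)=\tanh\psi\,N\psi,\qquad\kappa(N)=-\coth\psi\,T\psi .
\end{equation}
Taking $d\kappa$ gives
\begin{equation}\label{star}
\cL\psi=K,\qquad\text{where}\quad\cL h=\Div\big(\coth\psi\,(Th)\,T+\tanh\psi\,(Nh)\,N\big).
\end{equation}
For closed $\alpha$ without zeros, the equation $d\beta=0$ is equivalent to
\begin{equation}\label{EL}
\Div\big(\sqrt{1+|\alpha|^{-2}}\;\alpha\big)=0 .
\end{equation}
This is the Euler--Lagrange equation of the convex functional $\int\Theta(|\alpha|)\,dA$, where $\Theta(s)=\int_0^s\sqrt{1+\tau^2}\,d\tau$. So $\alpha$ minimizes this functional in its cohomology class.

\begin{lemma}\label{holo}
Fix $\gamma\in\Bz^2\setminus\{0\}$ and put $z=\int_\gamma\omega$.
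\begin{enumerate}
\item Distinct complex solutions differ at every point, and they have different $z$ and different $\rho$.
\item The set $\cD$ of rotation vectors is open, and $z$ maps it diffeomorphically onto an open subset of $\Bc$. Moreover $\im z=\pm\rho\wedge\gamma$ with a fixed sign, and $\rho$ is bounded if $z$ is.
\item For each point $q$ the map $z\mapsto\phi_z(q)$ is holomorphic and injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\re n\wedge\im n=\sinh\psi\cosh\psi\,dA$, a form $n(\phi)$ with $\im\phi>0$ spans the $(1,0)$-forms of a complex structure on $T^2$. A closed $(1,0)$-form on a complex torus either vanishes, or has no zeros and maps $H_1(T^2,\Bz)$ isomorphically onto a lattice. The identity
$$\omega(\phi)-\omega(\phi')=2\sin\tfrac{\phi-\phi'}2\;n\big(\tfrac{\phi+\phi'}2\big)$$
therefore gives (1).

The linearization of \eqref{EL} on exact forms is an elliptic operator in divergence form. By the implicit function theorem, $\cD$ is open and $\omega$ depends smoothly on $\rho$. A variation $\dot\omega=\dot\phi\,n(\phi)$ is a closed $(1,0)$-form. It is therefore $\dot z$ times the one with period $1$ on $\gamma$. Hence $z$ is a local diffeomorphism, and (3) follows.

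Finally, the $(0,1)$-part of $\omega$ for the conformal structure of $g$ is $\frac12e^{i\phi}(e^1-ie^2)$, which is bounded. So $[\omega]$ is the class of a holomorphic form up to a bounded error, and $z$ controls $\rho$.
\end{proof}

The continuity estimate in the next lemma follows the two-dimensional argument of F.~Santambrogio and V.~Vespri~\cite{SV}, combined with the level set method of G.~Talenti~\cite{Ta}.

\begin{lemma}\label{compact}
For complex solutions with bounded $\rho$, the functions $\psi$ are uniformly bounded and equicontinuous. If $\rho\to0$, then $\max\psi\to0$. On sets where $\psi\ge\epsilon>0$, all derivatives of $\phi$ are uniformly bounded. If $g$ is real analytic, $\phi$ extends there holomorphically to a uniform complex neighborhood, with uniform bounds modulo $2\pi$.
\end{lemma}

\begin{proof}
Comparison with the harmonic form in $[\alpha]$ gives
$$\textstyle\int\psi\le\int\Theta(|\alpha|)\le C(|\rho|+|\rho|^2).$$
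Multiplying \eqref{star} by $\psi$ yields $\int\tanh\psi\,|\nabla\psi|^2\le C$. So $\psi_\epsilon=\max(\psi,\epsilon)$ has bounded Dirichlet integral. By the Courant--Lebesgue lemma, each point is the center of a disc $D$ with radius in $(r^2,r)$ such that $\psi_\epsilon$ oscillates by at most $C_\epsilon|\log r|^{-1/2}$ on $\partial D$.

Let $s>\epsilon$ be a regular value outside the range of $\psi_\epsilon$ on $\partial D$. Let $G_s$ be that one of the sets $D\cap\{\psi>s\}$ and $D\cap\{\psi<s\}$ which stays away from $\partial D$. Integration of \eqref{star} gives $\int_{\partial G_s}|\nabla\psi|\le C_\epsilon|G_s|$. The isoperimetric and Cauchy--Schwarz inequalities then give $\int_{\partial G_s}|\nabla\psi|^{-1}\ge c_\epsilon$ whenever $G_s\neq\emptyset$. By the coarea formula, such $s$ fill intervals of length at most $|D|/c_\epsilon$. Thus the functions $\psi_\epsilon$ are equicontinuous for each $\epsilon$, and so are the functions $\psi$.

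The bound on $\int\psi$ now gives both assertions on $\max\psi$. Where $\psi\ge\epsilon$, equation \eqref{EL} is uniformly elliptic for a local primitive of $\alpha$, whose gradient is bounded. The remaining claims are the standard interior estimates \cite{Mo}.
\end{proof}

Consequently, a bounded sequence of complex solutions can degenerate only by approaching real directions. The \emph{contact set} $\cT\subset ST^2$ of a sequence $\omega_k$ consists of all limits of vectors $T_k(q_k)$ along subsequences with $\psi_k(q_k)\to0$. It is closed. The next lemma is our main tool.

\begin{lemma}[Sliding Lemma]\label{slide}
Let $v\in\cT$ and $s_-<0<s_+$. Assume that the geodesic $c_v$ has no pair of conjugate points in $[s_-,s_+]$. Then $\Phi^{s_-}v\in\cT$ or $\Phi^{s_+}v\in\cT$.
\end{lemma}

\begin{proof}
Suppose not. Choose $j>0$ on $[s_-,s_+]$ with $j''+K(c_v(s))\,j<0$. Take an immersed flow box with coordinates $s\in[s_-,s_+]$ and $\zeta\in\Br^2$, $|\zeta|<\epsilon$, around the orbit. Choose it so thin that $K+j''/j\le-c<0$ on it and that its closed end faces miss $\cT$. Put
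$$h=\log j(s)-2\log(\epsilon^2-|\zeta|^2).$$
Consider $\log\psi_k+h$ on the part of the graph of $T_k$ in the box. It is bounded below on the end faces, uniformly for large $k$, and it tends to $+\infty$ at the lateral boundary. Along a subsequence its infimum tends to $-\infty$. So it has an interior minimum, and $\psi_ke^h\to0$ at this point. We compute there and drop the index $k$.

Put $B=1+|\nabla h|+|\nabla^2h|$. Then $B\le Ce^h$, so $\psi B\to0$. The function $Xh=j'/j$ has bounded derivatives. Let $V=\partial_\vartheta$, and let $Y$ be the horizontal lift of $N$. For a function $f$ on $ST^2$, restricted to the graph,
$$Tf=Xf+\kappa(T)\,Vf,\qquad Nf=Yf+\kappa(N)\,Vf.$$
At the minimum we have $d\psi=-\psi\,dh$. Together with \eqref{kappa} this gives
\begin{align*}
T\psi&=-\psi\,Xh+O(\psi^3B^2),&N\psi&=O(\psi B),\\
\kappa(N)&=Xh+O(\psi^2B^2),&\kappa(T)&=O(\psi^2B).
\end{align*}
The field $(N\psi)T-(T\psi)N$ is divergence free. Hence \eqref{kappa} also gives
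\begin{align*}
\cL h={}&\Div\big(\coth\psi\,(Xh)\,T\big)+\Div\big(\tanh\psi\,(Yh)\,N\big)\\
&+N\psi\;T(Vh)-T\psi\;N(Vh).
\end{align*}
The first term equals $\psi^{-1}(X^2h+2(Xh)^2)+O(\psi B^2)$, and the other three are $O(\psi B^2)$. By \eqref{star},
$$\cL\log\psi=\psi^{-1}\big(K-(Xh)^2\big)+O(\psi B^2).$$
Since $X^2h+(Xh)^2=j''/j$, we arrive at
$$0\le\psi\,\cL(\log\psi+h)=K+j''/j+O(\psi^2B^2).$$
This is false for large $k$.
\end{proof}

\begin{cor}\label{notouch}
If $\rho_k\to\rho\ne0$, then no vector in $\cT$ is tangent to a minimal geodesic.
\end{cor}

\begin{proof}
Suppose that $v$ is such a vector. Pass to a subsequence which keeps $v$ in $\cT$ and for which $\psi_k\to\psi$ uniformly. By Lemma~\ref{slide}, $\cT$ contains a half-orbit of $v$. So $\psi=0$ along a minimal ray $c$.

Let $\xi$ be a limit of $c(s)/s$ along the ray. Then $\|\xi\|=1$. Integrating along the ray we find $[\alpha_k](\xi)\to0$ and $\limsup|[\beta_k](\xi)|\le1$. Hence $\rho$ is parallel to $\xi$, and $\limsup[\beta_k](\rho_k)\le\|\rho\|$. On the other hand, for closed $\eta$ with $|\eta|\le1$,
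$$[\beta_k](\rho_k)-[\eta](\rho_k)=\int(\beta_k-\eta)\wedge\alpha_k\ge\int\sinh\psi_k\,(\cosh\psi_k-1)\,dA.$$
By \eqref{dual} this forces $\psi\equiv0$. Then $\rho=0$, a contradiction.
\end{proof}

\section{Structure of the minimal foliations on an arc without exceptional directions}

\begin{lemma}\label{start}
Let $r$ be the direction of a primitive class $\gamma$ that is not exceptional. Then there is a continuous family of complex solutions $\omega_s$, $0<s<s_0$, with rotation vectors in direction $r$, which converges uniformly to $\eta_r$ as $s\to0$.
\end{lemma}

\begin{proof}
On $\Br^2$ write $\eta_r=dx$ and $g=dx^2+G^2dy^2$ with $dx\wedge dy>0$. Normalize $y$ so that $\int G^{-2}dx=1$ over each closed leaf. Then $dx$, $dy$ and $G$ are defined on $T^2$.

We solve $u_x^2+G^{-2}u_y^2=1$ by a formal series $u=x+\varepsilon y+\sum_{m\ge2}\varepsilon^mu_m$, with real $u_m$ and periodic $du_m$. At order two we need $2\partial_xu_2=-G^{-2}$. This is solved by a multiple of $x$ plus a periodic function. At order $m+1\ge3$ we need
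$$2\partial_xu_{m+1}=R_m-2G^{-2}\partial_yu_m,$$
where $R_m$ depends on $u_2,\dots,u_{m-1}$. Add to $u_m$ a function of $y$ with periodic derivative so that the right side has mean zero on each leaf. Then $u_{m+1}$ can be chosen periodic.

Truncate at order $m$ and put $\varepsilon=is$. The form $\alpha_0=\im du=s\,dy+O(s^3)$ has period zero on $\gamma$. It solves \eqref{EL} up to $O(s^m)$ in every $C^l$-norm. The linearization at $\alpha_0$ has ellipticity constant at least $cs$, and its coefficients are $O(s^{-1})$ in every $C^l$-norm. By the energy estimate and its differentiated forms, its inverse from functions of mean zero in $H^2$ to $H^4$ has norm $O(s^{-l_0})$, with $l_0$ independent of $m$. The second derivative of the equation is $O(s^{-2})$ on a ball of radius $cs$.

For large $m$ the contraction principle therefore gives a solution $\alpha_0+da$ of \eqref{EL} with $\|a\|_{H^4}=O(s^2)$. It is smooth, and it is continuous in $s$ by Lemma~\ref{holo}.
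\end{proof}

\begin{prop}\label{sector}
Let $A$ be an open arc without exceptional directions and let $r\in A$. Then $\cD$ contains all sufficiently small $\rho\neq0$ with direction near $r$. If $\rho\to0$ and its direction tends to $r$, the corresponding solutions converge uniformly to $\eta_r$.
\end{prop}

\begin{proof}
Choose rational directions $r^-<r<r^+$ in $A$. For each point $q$, the families of Lemma~\ref{start} trace two curves in the half-cylinder $\{\im\phi\ge0\}$, starting at $\eta_{r^\pm}(q)$. After shortening the families, these curves stay as close to their starting points as we like. They reach a height $\epsilon_0>0$ independent of $q$.

Let $S$ be the open sector between $r^-$ and $r^+$, truncated so that $\psi<\epsilon_0$ for every solution with $\rho\in S$ (Lemma~\ref{compact}). By Lemma~\ref{start} at an intermediate rational direction, $S\cap\cD$ contains a solution that lies between the two curves at every $q$. Let $\cD_0$ be its component in $S\cap\cD$. By Lemma~\ref{holo}(1), the solutions in $\cD_0$ never meet the two curves. So they all lie between them.

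Suppose $\rho_k\in\cD_0$ converges to a point of $S$. The contact set of this sequence lies in $\cB_A$, so it is empty by Corollary~\ref{notouch}. By Lemma~\ref{compact} the limit is a complex solution. Hence $\cD_0=S$. The convergence statement follows by taking $r^\pm$ close to $r$.
\end{proof}

\begin{proof}[Proof of Theorem I]
The assertions are local in the direction. Take a small arc and a class $\gamma$ not parallel to any direction in it. Use polar coordinates $(s,r)$ for $\rho$.

By Proposition~\ref{sector}, the period $z$ extends continuously to $s=0$, with the value $[\eta_r](\gamma)$. The extension is injective, it is real exactly for $s=0$, and $\im z$ does not change sign. By invariance of domain it is a homeomorphism onto a relatively open subset of a closed half-plane.

The function $\phi_z(q)$ is jointly continuous, holomorphic in $z$, and real for real $z$. By Schwarz reflection it is holomorphic near the real interval, uniformly in $q$. Since $\im\phi>0$ on one side, $\partial_z\phi\ne0$ on the interval. So the first integral $I$, defined by $I(\eta_r(q))=[\eta_r](\gamma)$, is real analytic on each fiber. It has nonzero fiber derivative and locally uniform analytic bounds.

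Parametrize the geodesics near a given one by their intersections $y_0,y_1$ with two nearby transversals. If one of these coordinates is fixed, the other is a smooth coordinate on a fiber. Hence all pure derivatives $\partial_{y_0}^lI$ and $\partial_{y_1}^lI$ are locally bounded, and $I$ is smooth by elliptic regularity. If $g$ is analytic, $I$ is uniformly analytic in each variable separately. It is then analytic by Bernstein's theorem \cite{Si}.

The class $c(z)=[\omega_z]$ is holomorphic in $z$. For real $z$ we have
$$\partial_z\omega=(\partial_z\phi)\,n,\qquad\partial_z^2\omega=(\partial_z^2\phi)\,n-(\partial_z\phi)^2\omega .$$
It follows that
$$c'\wedge c''=\int(\partial_z\phi)^3\,dA\neq0.$$
So the dual unit circle is an analytic arc with nonzero curvature. Therefore the stable norm is analytic, and $\delta$ is an analytic function of $I$ with nonzero derivative. The Liouville--Arnold theorem linearizes the flow on the levels.
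\end{proof}

\section{First integrals near a cycle of separatrices}

Let $P$ be a real analytic area preserving map, and let $\zeta$ be a hyperbolic fixed point with positive eigenvalues. By J.~Moser~\cite{Mos} there are analytic symplectic coordinates $(u,v)$ near $\zeta$ in which $P$ is the time-one map of an analytic Hamiltonian $I_\zeta=\lambda uv+O((uv)^2)$ depending only on $uv$. We fix such a germ at each fixed point under consideration.

The proof of the next lemma combines the averaging argument of Hopf \cite{Ho} with the Poincar\'e--Melnikov method.

\begin{lemma}\label{cycle}
Let $\zeta_1,\dots,\zeta_m,\zeta_{m+1}=\zeta_1$ be such fixed points, not necessarily distinct. Let $B_j$ be an unstable branch of $\zeta_j$ which is also a stable branch of $\zeta_{j+1}$. Assume that one side of this cycle is foliated by closed level curves of a smooth first integral without critical points. Assume also that each curve runs once along the cycle and passes $\zeta_j$ in the quadrant between $B_{j-1}$ and $B_j$.

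Then the germs $I_{\zeta_j}$ extend to one analytic first integral near the cycle, and this integral is constant on the given curves.
\end{lemma}

\begin{proof}
The germs have the same sign in all these quadrants, say the positive one. Near each of the two branches at $\zeta_j$ we use the germ $I$ and the time $\theta$ of its flow as coordinates. Modulo $P$ we obtain an incoming and an outgoing annulus, with $\theta\in\Br/\Bz$. Passage through the quadrant is the map
$$L_j(I,\theta)=(I,\theta-\tau_j(I)),\qquad\tau_j=-\mu_j\log I+\text{const}+o(1),$$
where $\mu_j>0$ and $I\tau_j'\to-\mu_j$. Transport along $B_j$ is an analytic area preserving map
$$G_j(I,\theta)=\big(I/f_j'(\theta)+O(I^2),\,f_j(\theta)+O(I)\big),$$
where $f_j$ is a circle diffeomorphism. We have to show that $I\circ G_j=I$.

Put $s=\log I$. As $s\to-\infty$, the map $G_j$ is $C^1$-close to $(s-\log f_j',f_j)$, and $L_j$ is a shear of size $\mu_j+o(1)$. So the maps $L_{j+1}G_j$ are uniform twist maps, all twisting in the same sense. Birkhoff's theorem holds for compositions of such maps \cite{M91}. It shows that in all the annuli the given curves are graphs with uniformly bounded slope $w=ds/d\theta$, and that the maps preserve the order of points on them.

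Let $\langle\cdot\rangle$ be the mean with respect to $ds\,d\theta$ over $-2S\le s\le-S$. The map $G_j$ has Jacobian $f_j'+o(1)$ for this measure, and it changes $w$ into
\begin{equation}\label{slope}
(w-f_j''/f_j')/f_j'+o(1).
\end{equation}
Since $\int f_j''/f_j'\,d\theta=0$, it changes $\langle w\rangle$ by $o(1)$ as $S\to\infty$. The map $L_j$ preserves the measure and changes $w$ into $w/(1+\mu w)\le w-cw^2$, where $\mu=\mu_j+o(1)$. Going once around the cycle we get $\langle w^2\rangle\to0$ in every annulus. Now \eqref{slope} gives $f_j''=0$. So each $f_j$ is a rotation.

Suppose that $I\circ G_j=I+I^ka_j(\theta)+O(I^{k+1})$ for all $j$, where $k\ge2$ and some $a_j$ is nonzero. By area preservation each $a_j$ has mean zero. Fix an integer $\nu\ge1$. For every large integer $n$, one of the curves has rotation number $-n/\nu$ under the full cycle. This curve carries a smooth invariant measure, so all its points return after $\nu$ rounds.

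Along such an orbit $I$ varies by $O(I^2)$. The closing condition for $\theta$ therefore gives
$$\log I=-\frac{n}{\nu(\mu_1+\dots+\mu_m)}+\text{const}+o(1).$$
The closing condition for $I$ then gives, uniformly in the initial angle $\theta$,
$$\sum_{l=0}^{\nu-1}\sum_{j=1}^ma_j\Big(\theta+b_j-\frac{n(l+\kappa_j)}\nu\Big)\longrightarrow0,\qquad\kappa_j=\frac{\mu_2+\dots+\mu_j}{\mu_1+\dots+\mu_m}.$$
Here the $b_j$ do not depend on $n$. Taking the $\nu$-th Fourier coefficient we find
$$\sum_j\hat a_j(\nu)\,e^{2\pi i\nu b_j}\,e^{-2\pi in\kappa_j}\longrightarrow0.$$
The numbers $\kappa_j\in[0,1)$ are distinct, so all $\hat a_j(\nu)$ vanish. As $\nu$ is arbitrary, all $a_j$ vanish, a contradiction.

Thus $I\circ G_j=I$. The rotation number is now a strictly monotone function of $I$, so $I$ is constant on each invariant curve.
\end{proof}

\section{Structure of the geodesics in a resonance zone}

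In this section $g$ satisfies the assumptions of Theorem~II. Fix an exceptional class $\gamma$, and put $\cG=\cG_\gamma$, $\sigma=\sigma_\gamma$ and $t_*=\|\gamma\|$. Complex solutions are labeled by their period $z$ on $\gamma$.

Choose a non-exceptional class that forms a basis with $\gamma$. Its shortest closed geodesics are the circles $x=\text{const}$ of analytic coordinates $(x,y)\in(\Br/\Bz)^2$ in which $\gamma=(1,0)$. Choose the frame so that these circles have angle $\pm\pi/2$ and so that $|\phi|<\pi/2$ on $\cG$. We use $x$ as time. Then $y'=a+b\tan\phi$, with analytic functions $a$ and $b>0$ on $T^2$. The return map to $x=0$ is denoted by $P$. The closed geodesics of class $\gamma$ in $\cG$ without conjugate points form a compact set of hyperbolic orbits. So there are finitely many of them.

We also consider complex trajectories, with $x$ real and $(y,\phi)$ complex. A \emph{hit} is a point of such a trajectory at which $y$ is real and $\phi$ is not. At a hit $\im y$ vanishes simply. Hence hits persist and depend real analytically on the trajectory. Near a real geodesic, $(\im y,\im\phi)$ solves a linear system close to the Jacobi equation.

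For a pair $u=(\chi,\Delta)$ of analytic functions on $T^2$ put
$$Q=(\phi-\chi)^2-\Delta .$$
Let $\cE(u)$ be the remainder of $XQ$ under division by $Q$. The equation $\cE(u)=0$, that is $XQ=\lambda Q$, makes the complex hypersurface $\{Q=0\}$ invariant. Where $\Delta\neq0$, it says that the two forms $\omega(\chi\pm\sqrt\Delta)$ are closed.

\begin{dfn}\label{adm}
A number $t_1\ge t_*$ is \emph{admissible} if there is a family $u_z$ with the following properties. It is holomorphic for $z$ near $[t_*,t_1]$ and on a complex neighborhood of $T^2$, it is real for real arguments, and:
\begin{enumerate}
\item[(i)] $\{Q_{t_*}\le0\}=\cG$.
\item[(ii)] For $t\in[t_*,t_1]$, we have $\partial_zQ_t>0$ at the real zeros of $Q_t$.
\item[(iii)] For non-real $z$, exactly one root of $Q_z$ has positive imaginary part, and it defines the complex solution $\omega_z$.
\end{enumerate}
\end{dfn}

The second root in (iii) is the conjugate of the root belonging to $\bar z$. So the family is unique and satisfies $\cE(u_z)=0$. For real $t$ the roots are limits of those for non-real $z$. Hence they have period $t$ on $\gamma$.

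Put $\cK_t=\{Q_t\le0\}\subset ST^2$ and $W_t=\{\Delta_t\ge0\}\subset T^2$. By (ii), each of the invariant sets $\cK_t$ lies in the interior of the earlier ones. The equation $Q_I=0$ defines an analytic first integral $I$ on the region swept out by the levels. We put $I(-v)=-I(v)$, and $I=[\eta_r](\gamma)$ on the graph of $\eta_r$.

\begin{lemma}\label{barrier}
Suppose $I$ is defined at $v$ in one of these ways. If $v$ lies in the contact set of a sequence $\omega_{z_k}$, then a subsequence of $z_k$ converges to $I(v)$.
\end{lemma}

\begin{proof}
Near $v$, the function $I$ extends holomorphically in $\phi$ and is not constant on any fiber. By (iii), or by the proof of Theorem~I, every nearby point with $\im\phi>0$ and $I\notin\Br$ lies on $\omega_I$. Suppose $(q,\phi_z(q))$ lies in this neighborhood. By Lemma~\ref{holo}, $z'=I(q,\phi_{z'}(q))$ for a dense set of $z'$ near $z$. By continuity this holds for $z'=z$.
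\end{proof}

\begin{lemma}\label{junction}
The number $t_*$ is admissible.
\end{lemma}

\begin{proof}
By (H), each of the graphs $\eta^\pm$ is a cycle of separatrices. By Theorem~I, Lemma~\ref{cycle} applies to both cycles. This gives an analytic first integral $I_0$ near their union, whose zero set is this union.

The graphs are Lipschitz. So on each fiber $I_0$ has two simple zeros, except over the shortest closed geodesics, where it has one double zero. Let $Q$ be the Weierstrass polynomial of $I_0-\epsilon$. For non-real $\epsilon$ it has no real root. Exactly one root then has positive imaginary part: this is true over $\sigma$, and hence everywhere. This root defines a complex solution.

Next to $\sigma$ choose a closed curve of class $\gamma$ transverse to $\eta^+$. Along it both roots are holomorphic in $\epsilon$. For real $\epsilon$ on the inner side, the two roots merge along a closed curve near $\sigma$. So their periods agree for these $\epsilon$, and hence for all $\epsilon$. The common period $z(\epsilon)$ satisfies $z(0)=t_*$. Moreover $z'(0)=\int(\partial_\epsilon\phi)\,n\ne0$, by transversality. So we may use $z$ as the parameter. The sign in (ii) is correct because the tori outside $\cG$ have periods less than $t_*$.
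\end{proof}

\begin{lemma}\label{zeros}
Let $u$ be a real solution of $\cE(u)=0$ such that $\Delta<0$ on $\sigma$ and the real zeros of $Q$ lie in $\cG$. Then $\{\Delta=0\}$ consists of finitely many closed curves of class $\gamma$ with tangent angle $\chi$. Each of them is of one of three kinds:
\begin{enumerate}
\item a \emph{caustic}, along which $d\Delta\ne0$;
\item a \emph{tip}, that is, a closed geodesic across which $\Delta$ has a nondegenerate maximum;
\item a closed geodesic without conjugate points.
\end{enumerate}
On an annulus $\{\Delta\ge0\}$ bounded by two caustics and with $\Delta>0$ inside, a geodesic in $\{Q=0\}$ touches the two caustics alternately.
\end{lemma}

\begin{proof}
Let $T$ have angle $\chi$. At a point with $\Delta=0$ and $\phi=\chi$, the equation $XQ=\lambda Q$ and its $\phi$-derivative give
$$T\Delta=0,\qquad2X(\phi-\chi)=N\Delta .$$
The set $\{Q=0,\ dQ=0\}$ is invariant. So the zero set of $\Delta$ consists of integral curves of $T$, and those with $d\Delta=0$ are geodesics. The zero set is finite on each circle $x=\text{const}$ and misses $\sigma$. Hence it consists of finitely many closed curves of class $\gamma$.

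Along such a geodesic, the Hessian of $Q$ in the variables $(y,\phi)$ is invariant up to a factor, and its null lines are not vertical. If these lines are real, they give a Jacobi field without zeros. If they are not real, we have a tip.

The second formula shows that geodesics pass from the smaller root to the larger one at one caustic, and the other way at the other caustic.
\end{proof}

Let $t_0$ be the supremum of the admissible $t$ with $W_t\ne\emptyset$. Lemma~\ref{zeros} applies to $u_t$ for $t_*<t<t_0$. A zero curve has length $t$ and is a graph over $x$ with bounded slope. So $t_*<t_0<\infty$. Our goal is to show that $t_0$ is admissible.

Curves of the third kind occur for finitely many $t$. Apart from these values, $W_t$ changes its topology only by losing a component at a tip. So for $t<t_0$ close to $t_0$, the set $W_t$ consists of a fixed number of shrinking annuli bounded by caustics, with $\Delta_t>0$ inside. We call them \emph{wells}. Over each well, $\{Q_t=0\}$ is a smooth invariant torus. Put
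$$\cK=\bigcap_{t<t_0}\cK_t,\qquad W=\bigcap_{t<t_0}W_t .$$

\begin{lemma}\label{contact}
As $t\uparrow t_0$, the imaginary parts of the roots of $Q_t$ are equicontinuous, and every real cluster point of roots over $T^2$ lies in $\partial\cK$.
\end{lemma}

\begin{proof}
The roots are uniform limits of complex solutions or of their conjugates. So equicontinuity follows from Lemma~\ref{compact}. A real cluster point lies in the contact set $\cT$ of a sequence $\omega_{z_k}$ with $z_k\to t_0$, where $\omega_{z_k}$ is within $1/k$ of a root of $Q_{\re z_k}$.

By Lemma~\ref{barrier}, $\cT$ lies in the union of $\cK$, $-\cK$ and the zones of the classes other than $\pm\gamma$. These are finitely many disjoint compact sets. On a small connected neighborhood of a component of $W$, the function $\psi_k$ is small. So the graph of $T_k$ over this neighborhood stays near one of these sets. This set is $\cK$, because over $W$ the roots lie in $\cK_t$. Thus over $W$ the set $\cT$ is contained in $\cK$. In particular it misses $-\cK$.

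Suppose $v\in\cT$ lies in another zone. Its base point is not in $W$, and its geodesic meets $W$ in both time directions. Between the last meeting in the past and the first in the future, the geodesic stays in a strip containing at most one lift of $\sigma$. So it crosses $\sigma$ at most once. By (C) this segment has no conjugate points. By Lemma~\ref{slide} one of its end vectors lies in $\cT$. This contradicts what we just proved over $W$.

Hence all cluster points lie in $\cK$. An interior point of $\cK$ lies over the interior of $W$. There the roots are real and belong to $\partial\cK_t$, so such a point is not a cluster point.
\end{proof}

Fix one well, and let $L_t$ be the torus over it. As $t\uparrow t_0$, these tori converge to a compact invariant set $\cC\subset\partial\cK$.

\begin{lemma}\label{dichotomy}
One of the following holds.
\begin{enumerate}
\item[(A)] Every geodesic in $\cC$ has conjugate points.
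\item[(B)] The set $\cC$ consists of finitely many hyperbolic closed geodesics over the interior of $W$ and of separatrices connecting them. Near $\cC$ there is an analytic first integral $I_0$ with $\cC=\{I_0=0\}$ and $L_t=\{I_0=\epsilon(t)\}$. Its critical set consists of these closed geodesics, and over each of them $I_0$ has a double zero on the fiber.
\end{enumerate}
\end{lemma}

\begin{proof}
The tangent planes of $L_t$ define a Jacobi field along each of its geodesics. This field vanishes exactly at the tangencies with the caustics. Let $c$ be a geodesic in $\cC$, and approximate it by geodesics in $L_t$.

\emph{Claim.} If the approximating geodesics eventually have at most one tangency in each bounded time interval, then $c$ is asymptotic in both time directions to hyperbolic closed geodesics in $\cC$ without conjugate points.

Indeed, on a suitable half-line $c$ is a limit of segments that belong to one root of $Q_t$. These are leaves of a foliation of the well, so they do not cross their translates by $\gamma$. Hence $y(x+1)-y(x)$ does not change sign along the half-line. So $c$ converges to a closed geodesic of class $\gamma$. This closed geodesic is a limit of arbitrarily long segments without conjugate points. It therefore has none, and it is hyperbolic by (H). This proves the claim.

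Suppose (A) fails. The claim applies to a geodesic without conjugate points, and gives a hyperbolic closed geodesic $\zeta$ in $\cC$. Its stable and unstable manifolds are transverse to the fibers. They lie in $\cK$, since $\zeta$ is interior to each $\cK_t$. So $\zeta$ runs in the interior of $W$, and the two roots $\phi_t^\pm$ are real near it. They are uniformly Lipschitz there, because the Jacobi fields above have no zeros for a definite time.

A geodesic of $L_t$ which follows $\zeta$ closely for one period is calibrated by one of the forms $\omega(\phi_t^\pm)$. Hence $\zeta$ has length $t_0$. Both forms have unit length and period $t$. It follows that both roots converge to the tangent of $\zeta$ along $\zeta$.

The two limit graphs are invariant and contain $\zeta$. So each of their halves is a local stable or unstable branch. Since they enclose $\cK$, the set $\cC$ near $\zeta$ is the union of the local stable and unstable manifolds. The torus $L_t$ passes through the upper and the lower quadrant.

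In particular, no other geodesic of $\cC$ meets the curve $\zeta$ in $T^2$. By Lemma~\ref{zeros}, a geodesic of $L_t$ crosses this curve between any two tangencies. So the claim applies to every geodesic of $\cC$. The local description of $\cC$ holds at each of the finitely many closed geodesics which occur as limits. Therefore every unstable branch coincides with a stable branch. In the section $x=0$, the curves $L_t$ run once along the resulting cycle. Lemma~\ref{cycle} now gives (B).
\end{proof}

\begin{prop}\label{uniform}
For $t<t_0$ close to $t_0$, the functions $\chi_t$ and $\Delta_t$ extend holomorphically to a fixed complex neighborhood of $T^2$, with uniform bounds.
\end{prop}

\begin{proof}
We first construct a fixed complex neighborhood $\Omega$ of $\cC$ and closed complex hypersurfaces $\hat L_t\subset\Omega$ with the following properties. They are invariant and contain $L_t$. Their points over the real torus $T^2$ are roots of $Q_t$. Their real cluster points as $t\uparrow t_0$ lie in $\cC$. By invariance it suffices to describe the points with real $x$.

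\emph{Case} (A). By compactness there is an $R$ such that every geodesic of $\cC$ has a pair of conjugate points in each time interval of length $R-1$. So every non-real trajectory close enough to $\cC$ has a hit in the first $R$ units of time, both forward and backward. The maps which assign to a hit the next and the previous hit are therefore real analytic near $\cC$.

Fix $t_1$ close to $t_0$ and let $t_1<t<t_0$. The well at level $t_1$ minus the well at level $t$ consists of two annuli. Over them the roots of $Q_t$ form four connected surfaces. By Lemma~\ref{contact} these surfaces are close to $\cC$. On each of them, the value of $Q_t$ at the next or previous hit is a real analytic function. It vanishes near the caustic, because $\{Q_t=0\}$ is invariant in a complex neighborhood of $L_t$. So it vanishes identically.

Choose $\Omega$ so thin that, for trajectories through $\Omega$, all hits within time $2R$ lie over the well at level $t_1$. If one of these hits is a root of $Q_t$, then all of them are. Let $\hat L_t$ consist of $L_t$ and the non-real points of $\Omega$ with this property. Near each point of $\Omega$, this set is the preimage of $\{Q_t=0\}$ under a flow map. So it is a closed complex hypersurface. The assertion on cluster points follows from Lemma~\ref{contact}.

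\emph{Case} (B). Put $\hat L_t=\{I_0=\epsilon(t)\}$. Its real points form $L_t$. Non-real points over $T^2$ can occur only near points where a separatrix is tangent to a fiber. In a section through such a point, $\hat L_t$ is a graph $y=Y_t(\phi)$ over a fixed small disc, with $Y_t$ real on the real axis and $Y_t'$ small. Each point of the upper half-disc then has a unique hit at a nearby time. The value of $Q_t$ at this hit is real analytic on the half-disc and vanishes near the diameter. So it vanishes identically. The same holds on the lower half-disc. Thus all points of $\hat L_t$ over $T^2$ are roots of $Q_t$.

Now let $q\in W$ be a point of the well under consideration. The sets $\hat L_t$ have no non-real cluster point over $q$. Indeed, nearby hits would be roots of $Q_t$ with imaginary part bounded away from zero, contrary to equicontinuity. Choose a neighborhood $D$ of the compact set $\cC\cap S_qT^2$ in the complex fiber, with $\bar D\subset\Omega$. Over a fixed complex neighborhood of $q$, the hypersurface $\hat L_t$ misses $\partial D$ for $t$ close to $t_0$. So its part in $D$ is the zero set of a Weierstrass polynomial with bounded holomorphic coefficients. Over real points near $q$ this polynomial is $Q_t$. This proves the assertion near $W$.

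On compact subsets of $T^2\setminus W$, the roots stay away from the real axis by Lemma~\ref{contact}. There the assertion follows from Lemma~\ref{compact}.
\end{proof}

By Montel's theorem there is a sequence $t_k\uparrow t_0$ for which $u_{t_k}$ converges to a real solution $u=(\chi,\Delta)$ of $\cE(u)=0$. The convergence holds on a fixed complex neighborhood $\Omega_0$ of $T^2$. We have $\{\Delta\ge0\}=W$, and the real zero set of $Q$ is $\partial\cK$. By Lemmas~\ref{zeros} and~\ref{dichotomy}, each component of $T^2\setminus W$ is an annulus bounded by caustics or tips.

\begin{lemma}\label{linear}
Let $\dot u=(\dot\chi,\dot\Delta)$ be a real solution of the linearized equation $d\cE_u(\dot u)=0$. Let $U$ be a component of $T^2\setminus W$, and let $\dot\omega$ be the corresponding variation of the root with positive imaginary part. Then $\dot\omega$ is closed on $U$, and
\begin{equation}\label{period}
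\re\int_\gamma\dot\omega=-\frac12\oint\dot\Delta\,ds
\end{equation}
over either boundary curve. If $\int_\gamma\dot\omega=0$, then $\dot u=0$.
\end{lemma}

\begin{proof}
Closedness of $\dot\omega$ is the linearized equation. With $\psi=\sqrt{-\Delta}$ we have
$$\dot\omega=\Big(\dot\chi-\frac{i\dot\Delta}{2\psi}\Big)\big(\cosh\psi\,N-i\sinh\psi\,T\big).$$
Restrict this to the curve at small distance $d$ from a boundary curve. There the form $N$ is $O(d)$. Moreover $\psi\asymp\sqrt d$ at a caustic and $\psi\asymp d$ at a tip. So $\re\dot\omega\to-\frac12\dot\Delta\,ds$, which gives \eqref{period}. Also $\im\dot\omega\to0$ at a caustic, and at a tip on which $\dot\Delta$ vanishes.

The linearized equation reads $X\dot Q=\lambda\dot Q+\dot\lambda Q$. Along a tip this is a linear homogeneous equation for $\dot\Delta=-\dot Q$. So there $\dot\Delta$ either vanishes identically or has a constant sign.

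Assume that the period vanishes. By \eqref{period}, $\dot\Delta=0$ on any tip in $\partial U$. Write $\dot\omega=dh$ on $U$. By Stokes' theorem,
$$\int|\dot\phi|^2\sinh\psi\cosh\psi\,dA=\oint\re h\;\im\dot\omega$$
over the annulus shrunk by $d$. On each boundary curve we may subtract a constant from $\re h$, and then $\re h$ is bounded. So the right side tends to zero as $d\to0$. Hence $\dot u=0$ on $U$, and everywhere by analyticity.
\end{proof}

The first step of the next proof uses the compactness of restriction maps, in the manner of Cartan--Serre and A.~Douady~\cite{Do}.

\begin{prop}\label{continue}
The number $t_0$ is admissible.
\end{prop}

\begin{proof}
\emph{Step 1: A holomorphic family.} Let $\Omega_\epsilon$ be the complex $\epsilon$-neighborhood of $T^2$. Let $\epsilon$ be small. Then every point of $\{Q=0\}$ over $\overline{\Omega_\epsilon}$ can be moved by the complex flow, staying over $\Omega_0$, to a point over $\Omega_{\epsilon/2}$. To see this, first make $x$ real. Near a non-real root over $T^2$ there is a hit after a short time. Near $\cC$ in case (A), the trajectory is real or has a hit within time $R$. Near $\cC$ in case (B), the trajectory lies on a complexified stable or unstable manifold, so it converges to a real closed orbit.

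Let $\mathcal H$ be the Hilbert space of pairs of square integrable holomorphic functions on $\Omega_\epsilon$. Fix $q\in\overline{\Omega_\epsilon}$. For $u'\in\mathcal H$ near $u$, pull back its polynomial $Q'$ by the flow maps just found, one for each distinct root of $Q$ over $q$. Take the Weierstrass polynomials of these pull-backs at the roots and multiply them. The product is quadratic. It defines a pair $R_q(u')$ of holomorphic functions on a neighborhood $N_q$ of $q$.

The map $R_q$ is holomorphic and depends only on $u'|_{\Omega_{\epsilon/2}}$. So its differential is compact. By invariance, $R_q(u_t)=u_t$ whenever $u_t$ is close to $u$.

Cover $\overline{\Omega_\epsilon}$ by finitely many $N_{q_i}$. Let $z(u')$ be the integral over $\sigma$ of the root with positive imaginary part. Define a holomorphic map into a Hilbert space by
$$\Psi(u')=\Big(\big(u'-R_{q_i}(u')\big)\big|_{N_{q_i}\cap\Omega_\epsilon},\ \ \cE(u')\big|_{\Omega_{\epsilon/2}},\ \ z(u')\Big).$$
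The first component of $d\Psi_u$ is an embedding plus a compact operator. So $d\Psi_u$ has closed range. It is injective by Lemma~\ref{linear}, applied to real and imaginary parts. Hence it has a bounded left inverse $\Lambda$, and $\Lambda\Psi$ is biholomorphic near $u$.

Define $\tilde u_z$ by $\Lambda\Psi(\tilde u_z)=\Lambda(0,0,z)$ for $z$ near $t_0$. Since $\Psi(u_t)=(0,0,t)$, we have $\tilde u_t=u_t$ for $t$ near $t_k$ and $k$ large. By the identity theorem, $\tilde u_z$ continues the family $u_z$, is real for real $z$, and satisfies $\Psi(\tilde u_z)=(0,0,z)$. We drop the tilde.

\emph{Step 2: Condition} (ii). Put $\dot Q=\partial_zQ_{t_0}$. As a limit, $\dot Q\ge0$ on each $\cC$. On every component of $T^2\setminus W$ the period equals $z$, by analytic continuation from $t<t_0$. So by \eqref{period}, $\dot Q$ does not vanish identically over any caustic or tip.

In case (B), $Q_z$ is the Weierstrass polynomial of $I_0-\epsilon(z)$. Here $\epsilon(z)$, the value of $I_0$ at a simple root, is holomorphic near $t_0$. So on $\cC$ the function $\dot Q$ equals $\epsilon'(t_0)$ times a function without zeros. Hence $\dot Q>0$.

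In case (A), $\cC$ is a tip or a smooth torus. At a tip, $\dot Q>0$ by the linear equation used in Lemma~\ref{linear}. Let $\cC$ be a torus. For $t<t_0$ we claim that $\partial_zQ_t$ has no zeros on $\{Q_t=0\}$ in a fixed complex neighborhood of $\cC$. Its zero set there is invariant, and each trajectory is real or has a hit. There are no real zeros, by (ii). There are no zeros at hits, because $z\mapsto\phi_z(q)$ is injective by Lemma~\ref{holo}(3). This proves the claim. Since $\dot Q\not\equiv0$ on the connected analytic surface $\cC$, Hurwitz's theorem gives $\dot Q>0$.

\emph{Step 3: Condition} (iii). By Step 2, $Q_z$ has no real root for non-real $z$ near $t_0$. Over $\sigma$, and hence everywhere, exactly one root has positive imaginary part. This root is simple and defines a closed form with period $z$.
\end{proof}

\noindent We can now prove the remaining theorems of the introduction.

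\begin{proof}[Proof of Theorem II]
By Proposition~\ref{continue}, all $t$ slightly larger than $t_0$ are admissible. By the definition of $t_0$, the set $\cK_t$ is empty for these $t$. So the levels $\{Q_t=0\}$, $t_*\le t\le t_0$, fill the zone $\cG$. Thus $I$ is an analytic first integral on a neighborhood of $\cG$. Its critical set consists of the tips and of hyperbolic closed geodesics without conjugate points. We have seen that there are finitely many of each.

Carry this out for every exceptional class. Just outside each zone, its integral is a strictly monotone function of $\delta$. On each set $\cB_A$ between two zones, interpolate by a smooth function of $\delta$ with finitely many critical points. By Theorem~I this gives the required first integral.

Every ergodic invariant measure is carried by a closed orbit or by a smooth invariant surface. It therefore has zero entropy, and $h_{top}(g)=0$ by the variational principle.
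\end{proof}

\begin{proof}[Proof of Theorem III]
Condition (C) is void, so the results of this section apply. The function $I$ is now defined on all of $ST^2$, and $|I|\le t_0$. Consider the set of $z\in\Bc\setminus[-t_0,t_0]$ which are periods of complex solutions. It is nonempty and open. It is closed by Lemmas~\ref{compact} and~\ref{barrier}. So $\omega_z$ exists for all these $z$.

Fix $q\in T^2$ and let $\ell$ be the largest $t$ with $q\in W_t$. The function $m(z)=e^{i\phi_z(q)}$ is holomorphic and injective, and $0<|m|<1$. By Definition~\ref{adm} and the symmetry $\omega\mapsto-\omega$, it extends to $\Bc\setminus[-\ell,\ell]$ with the same properties. It also extends holomorphically to $\infty$.

As $z$ approaches $[-\ell,\ell]$, we have $|m|\to1$. On $(-t_*,t_*)$ this follows from Proposition~\ref{sector}, applied to the two arcs between $\gamma$ and $-\gamma$. On the rest of the interval it holds because the roots over $q$ are real.

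Hence $m$ is a conformal map of $(\Bc\cup\{\infty\})\setminus[-\ell,\ell]$ onto the unit disc, and $m(\infty)=0$. Its inverse is a Joukowski map, so $z=\ell\cos(\phi-\phi_0)$ for some real $\phi_0$. Thus the first integral $I$ is linear on every fiber. It is therefore the Clairaut integral of a nonzero Killing field.
\end{proof}

\begin{prob}$\;$
\begin{enumerate}
\item Can (H) be removed? This requires a version of Lemma~\ref{cycle} for degenerate fixed points.
\item Can (C) be removed? It is used only in Lemma~\ref{contact}, to keep the complex solutions belonging to one zone away from the other zones.
\item Is there a real analytic metric with minimal foliations in all directions whose exceptional directions accumulate at an exceptional direction? Can such a metric have positive entropy?
\end{enumerate}
\end{prob}

\end{document}
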